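\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short proof of the global Grozman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iohara and Mathieu classified the bilinear maps between tensor density
modules over the circle, and between their deformations, which commute with
the Witt algebra. Their proof relies on a determinant computed by machine and
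on a long analysis of cases. We prove the whole classification by hand. An
identity between shift operators shows that the structure constants of such a
map are polynomial outside three lines. An interpolation argument determines
the polynomial, and two identities determine the values on the lines.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We first recall the theorem. We then describe the form in which it is proved
here, and compare the proof with earlier work.

\subsection{The theorems of Grozman and of Iohara and Mathieu}\label{sect_0.1}

Let $\bW$ be the Lie algebra of vector fields on the circle
$\mathrm{Spec}\,\nc[z,z^{-1}]$, with basis $L_n=z^{n+1}\frac{d}{dz}$,
$n\in\nz$. For $\delta\in\nc$ and $u\in\nc/\nz$, the {\it tensor density
module} $\Omega^\delta_u$ has the basis $e_x=z^x(dz/z)^\delta$, $x\in u$, and
the action
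\[ L_n e_x=(x+n\delta)\,e_{x+n}. \]
The product and the Poisson bracket are the equivariant bilinear maps
\begin{align*}
\Omega^{\delta_1}_u\times\Omega^{\delta_2}_v&\to\Omega^{\delta_1+\delta_2}_{u+v},
&(e_x,e_y)&\mapsto e_{x+y},\\
\Omega^{\delta_1}_u\times\Omega^{\delta_2}_v&\to\Omega^{\delta_1+\delta_2+1}_{u+v},
&(e_x,e_y)&\mapsto(\delta_2x-\delta_1y)\,e_{x+y}.
\end{align*}
They can be composed with the differential $d:\Omega^0_u\to\Omega^1_u$,
$e_x\mapsto xe_x$. Grozman \cite{G} showed that in dimension one there is only
one further equivariant bilinear {\it differential} operator, namely
\[ G:\Omega^{-2/3}_u\times\Omega^{-2/3}_v\to\Omega^{5/3}_{u+v},\qquad
(e_x,e_y)\mapsto(x-y)(2x+y)(x+2y)\,e_{x+y}. \]

Iohara and Mathieu \cite{IM} removed the assumption that the map is a
differential operator. Let $\rho:\Omega^1_u\to\Omega^0_u$ be $d^{-1}$ if
$u\neq0$, and the map $\alpha\mapsto\Res(\alpha)\cdot1$ if $u=0$. Call a
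bilinear map {\it classical} if it lies in the span of the composites of
products and brackets with $d$ and $\rho$. Among the maps
$\Omega^1_0\times\Omega^1_0\to\Omega^0_0$, the multiples of
$(\alpha,\beta)\mapsto\Res(\alpha)\Res(\beta)$ are called {\it trivial}, and
$\Theta_\infty$ denotes an equivariant map such that
$d\Theta_\infty(\alpha,\beta)=\Res(\alpha)\beta-\Res(\beta)\alpha$.

\bigskip
\noindent{\bf Iohara--Mathieu Theorem} (restricted version).
{\it An equivariant bilinear map between tensor density modules which is not
classical is a multiple of $G$, or the sum of a multiple of $\Theta_\infty$
and a trivial map.}

\subsection{The statement proved in this paper}

The full theorem, which is needed in \cite{IM2}, concerns the class $\cS$ of
all $\bW$-modules on which $L_0$ is diagonalizable, with one-dimensional
eigenspaces and with a single $\nz$-coset of eigenvalues. This coset is the
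{\it support} of the module. For $M,N,P\in\cS$, let $\B$ be the space of
equivariant bilinear maps $M\times N\to P$. Following \cite{IM}, we use the
exact sequence
\[ 0\to\B^0\to\B\to\cG, \]
where $\cG$ is the space of equivariant germs and $\B^0$ is the space of
degenerate maps (see Section \ref{sect_forms}). The classification has three
parts, and we prove all of them:

\smallskip
Theorem \ref{thmA} gives $\cG$ (Theorem 2 of \cite{IM}),

Theorem \ref{thmB} gives $\B^0$ (Theorem 1 of \cite{IM}),

Theorem \ref{thmC} gives the image of $\B\to\cG$ (Theorems 3.1 and 3.2 of
\cite{IM}).

\smallskip\noindent
The statements are symmetric in $M$, $N$ and $P^*$, and they include the
decomposable module of $\cS$. The only result quoted without proof is the list
of the modules of $\cS$, which is also the starting point of \cite{IM}.

\subsection{About the proof and earlier work}

The hardest part of \cite{IM} is the computation of $\cG$. There, two
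recurrence relations lead to a $6\times6$ determinant in five variables, which
is expanded with MAPLE. Its zero set is decomposed, and the extraneous
components are removed by comparing $\mathfrak{sl}(2)$-germs with $\bW$-germs.

Our main step is Lemma \ref{locality}, which shows directly that every
equivariant germ is polynomial, once $\Omega^1$ has been replaced by
$\Omega^0$. We take a linear combination of the equivariance equations whose
coefficients are shift operators. This imitates the familiar use of a vector
field with prescribed jets at three points, and the result is a locality
relation as for formal distributions \cite{K}. Related conclusions are known
in other settings. \v Cap and Slov\'ak \cite{CS} treat separately continuous
operators on smooth manifolds of dimension at least two. On the affine line
one can use the local nilpotency of $d/dz$ \cite[Section 3.1]{DMS}, which
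fails on the circle.

To find the polynomials is Grozman's original problem. Ben Ammar and Mtawaa
\cite{BM} recently solved it again by means of recurrences. We use instead the
vanishing criterion of Dotsenko, Mashurov and Sartayev
\cite[Section 3.2]{DMS}, who trace it to work of Kirillov and Kontsevich. It
is Lemma \ref{triangle} below, and we include a proof. The problem then
becomes that of covering a triangular array of points by concurrent lines. The
operator $G$ corresponds to the three medians.

The germs, the $\fS_3$-symmetry and the maps which occur in the answer are all
taken from \cite{IM}. Our Lemma \ref{regular} is a variant of the argument of
\cite[Section 3]{IM}, and the computation with two logarithmic modules in
Section \ref{sect_lift} is essentially that of \cite[Section 9.2]{IM}. Since
the germ is known to be polynomial, the other cases of
\cite[Sections 5, 9, 10]{IM} all reduce to the two identities of Lemma
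\ref{line}.

\section{The modules of the class $\cS$}\label{sect_KS}

Let $\phi,\psi\in\nc[n]$ have degree at most one, with $\phi\psi=0$. Let
$E(\phi,\psi)$ be the module with basis $(e_x)_{x\in\nz}$ in which
$L_0e_x=xe_x$ and, for $n\neq0$,
\[ L_ne_x=xe_{x+n}\quad(x\neq0,-n),\qquad L_ne_0=\phi(n)e_n,\qquad
L_ne_{-n}=-n\psi(n)e_0. \]
The module $A_{a,b}$ of \cite{IM} is $E(an+b,0)$, with $e_0=e^A_0$ and
$e_x=xe^A_x$ for $x\ne0$. The module $B_{a,b}$ is $E(0,an+b)$, with
$e_0=-e^B_0$ and $e_x=e^B_x$ for $x\neq0$. Rescaling $e_0$ rescales $(a,b)$.
Thus for $(a,b)\neq(0,0)$ these modules depend only on $\xi=(a:b)\in\np^1$,
and they are written $A_\xi$ and $B_\xi$. For $\infty=(0:1)$ we have
$A_\infty\simeq\Omega^1_0$ and $B_\infty\simeq\Omega^0_0$. The module $E(0,0)$
is decomposable.

\bigskip
\noindent{\bf Kaplansky--Santharoubane Theorem} (\cite{KS}, see also
\cite{MP}). {\it Up to isomorphism, the irreducible modules of $\cS$ are the
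$\Omega^\delta_u$ with $(\delta,u)\neq(0,0),(1,0)$, and the reducible ones are
the $E(\phi,\psi)$.}

\bigskip
For $u\neq0$ the map $d:\Omega^0_u\to\Omega^1_u$ is an isomorphism. We
therefore always write an irreducible module as $\Omega^\delta_u$ with
$\delta\neq1$, and call $\delta$ its {\it degree}. A reducible module is
written as $E(\phi,\psi)$ and has degree $0$. With this convention {\it the
degree is never equal to $1$.}

We call $E(\phi,\psi)$ {\it logarithmic} if $\phi$ is not constant. Thus the
logarithmic modules are the $A_\xi$ with $\xi\neq\infty$. If $\phi$ is a
constant $b$, there is a morphism
\[ d:E(b,\psi)\to\Omega^1_0,\qquad e_0\mapsto be_0,\qquad
e_x\mapsto xe_x\quad(x\neq0). \]
So $d$ is defined on every module of degree $0$ which is not logarithmic. If
$\psi=0$, the coefficient of $e_0$ is an invariant linear form, denoted by
$\Res$. Finally, transposing the formulas gives the restricted duals
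$(\Omega^\delta_u)^*\simeq\Omega^{1-\delta}_{-u}$ and
$E(\phi,\psi)^*\simeq E(\psi,\phi)$.

\section{Trilinear forms and germs}\label{sect_forms}

\subsection{The invariance equation}

Set $(M_1,M_2,M_3)=(M,N,P^*)$. Then $\B$ is the space of invariant trilinear
forms on $M_1\times M_2\times M_3$. Let $u_i$ be the support of $M_i$ and
$\delta_i$ its degree. If $M_i$ is reducible, write $M_i=E(\phi_i,\psi_i)$. We
assume that $u_1+u_2+u_3=0$, because otherwise $L_0$-invariance leaves no
non-zero form or germ.

Let $\ep_1,\ep_2,\ep_3$ be the standard basis of $\nc^3$, write
$|x|=x_1+x_2+x_3$, and set
\[ \delta=(\delta_1,\delta_2,\delta_3),\qquad k=1-|\delta|,\qquad
\lambda_i=1-\delta_i\neq0, \]
\[ H=\{x\in\nc^3:|x|=0\},\qquad \Gamma=H\cap(u_1\times u_2\times u_3). \]
An $L_0$-invariant form is a function $T(p)=T(e_{p_1},e_{p_2},e_{p_3})$ on
$\Gamma$. Write $L_ne_y=\ell_i(n,y)e_{y+n}$ in $M_i$. Then $T$ is invariant if
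and only if
\begin{equation}\label{inv}
\sum_{i=1}^3\ell_i(n,x_i)\,T(x+n\ep_i)=0,\qquad n=-|x|,
\end{equation}
for all $x\in u_1\times u_2\times u_3$ with $n\neq0$.

A point $p\in\Gamma$ is {\it regular} if $p_i\neq0$ whenever $M_i$ is
reducible. If the three points $x+n\ep_i$ are regular, then (\ref{inv}) reads
\begin{equation}\label{std}
\sum_{i=1}^3(x_i+n\delta_i)\,T(x+n\ep_i)=0,\qquad n=-|x|.
\end{equation}
For any $\delta\in\nc^3$, let $\Sol(\delta)$ be the space of polynomial
functions on $H$ which satisfy (\ref{std}) for all $x\in\nc^3$. Each of them
defines an invariant form on
$\Omega^{\delta_1}_{u_1}\times\Omega^{\delta_2}_{u_2}\times\Omega^{\delta_3}_{u_3}$.
If $\delta_i=0$, then
\begin{equation}\label{divide}
x_iX\in\Sol(\delta)\iff X\in\Sol(\delta+\ep_i),
\end{equation}
since the two equations differ by the factor $x_i$. This corresponds to
composition with $d$ in the $i$-th argument.

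\subsection{Germs}

A {\it quadrant} is a set $\{p\in\Gamma:\Re p_1\geq r,\ \Re p_2\geq r\}$ with
$r>0$. All its points are regular. A {\it germ} is a function on $\Gamma$,
taken modulo the functions which vanish on some quadrant. It is
{\it equivariant} if, for each $n\in\nz$, equation (\ref{std}) holds when
$\Re x_1$ and $\Re x_2$ are large enough. These germs form the space $\cG$,
which is $\cG_\bW(M\times N,P)$ in \cite{IM}. A form $T\in\B$ is
{\it degenerate} if its support is not Zariski dense in $H$.

\section{Determination of $\cG$}

\subsection{Equivariant germs are polynomial}

\begin{lemma}\label{locality}
The restriction map $\Sol(\delta)\to\cG$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is injective because quadrants are Zariski dense. Let $T\in\cG$.
Regard germs as functions of $(p_1,p_2)$, and let $p_3=-p_1-p_2$. Let $S_1$
and $S_2$ be the shifts $p_1\mapsto p_1+1$ and $p_2\mapsto p_2+1$, and let
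$S_3=1$. These are commuting invertible operators on the space of germs.
Equation (\ref{std}) says that $R_nT=0$ for all $n$, where
\[ R_n=\sum_{j=1}^3S_j^n\circ(p_j-n\lambda_j). \]
Hence, for any polynomial $F(t)=\sum_nf_nt^n$ with coefficients
$f_n\in\nc[S_1,S_2]$, the germ $T$ is killed by
\[ \sum_nf_nR_n=\sum_{j=1}^3\bigl(F(S_j)\circ p_j-\lambda_jS_jF'(S_j)\bigr). \]
Take $F(t)=(t-S_i)\prod_{j\neq i}(t-S_j)^2$. Only the term
$-\lambda_iS_iF'(S_i)$ survives. Since $\lambda_i\neq0$, we get
\[ \prod_{j\neq i}(S_i-S_j)^2\;T=0\qquad(i=1,2,3). \]
Put $U=S_1-1$ and $V=S_2-1$. Thus $T$ is killed by $U^2(U-V)^2$, by
$V^2(U-V)^2$ and by $U^2V^2$. The identity
\[ U^5=(U+2V)\,U^2(U-V)^2+(3U-2V)\,U^2V^2 \]
gives $U^5T=0$, and likewise $V^5T=0$. By Newton's interpolation formula, $T$
agrees on some quadrant with a polynomial $X$. For each integer $n$, equation
(\ref{std}) for $X$ holds on a Zariski dense set of pairs $(x_1,x_2)$. So it
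holds identically, and $X\in\Sol(\delta)$.
\end{proof}

\subsection{The polynomial solutions}

In this subsection $\delta\in\nc^3$ is arbitrary and $k=1-|\delta|$. Set
$\nn=\nz_{\geq0}$ and $\Lambda_j=\{m\in\nn^3:|m|=j\}$. For $k\in\nn$, the set
\[ \Delta=\delta+\Lambda_{k-1}\subset H \]
is a triangular array with $k$ points on each side. It is empty if $k=0$.

\begin{lemma}[\cite{DMS}]\label{triangle}
If $k\notin\nn$, then $\Sol(\delta)=0$. If $k\in\nn$, then $\Sol(\delta)$
consists of the homogeneous polynomials of degree $k$ which vanish on
$\Delta$.
\end{lemma}

\begin{proof}
Let $X$ be a polynomial on $H$, and let $R(x)$ be the left side of (\ref{std})
for $X$. In the coordinates $x_1,x_2,n$, the coefficient of $n$ in $R$ is
$(x_1\partial_1+x_2\partial_2-k)X$. So we may assume that $k\in\nn$ and that
$X$ is homogeneous of degree $k$.

Then $R$ is $|x|$ times a homogeneous polynomial of degree $k$. So $R$ is
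determined by its restriction to the plane $|x|=1$, which has degree at most
$k$. Such a polynomial is zero if it vanishes on $\delta+\Lambda_k$: it has
$k+1$ zeros on one side of this triangle, so we can divide by the equation of
that side and use induction. For $m\in\Lambda_k$ we have
$R(\delta+m)=\sum_im_iX(\delta+m-\ep_i)$. In multi-index notation, this means
\[ \sum_{m\in\Lambda_k}R(\delta+m)\frac{t^m}{m!}
=(t_1+t_2+t_3)\sum_{m\in\Lambda_{k-1}}X(\delta+m)\frac{t^m}{m!}. \]
Therefore $R=0$ if and only if $X$ vanishes on $\Delta$.
\end{proof}

\begin{table}[ht]
\caption{\textbf{The non-zero spaces $\Sol(\delta)$, up to the $\fS_3$-symmetry}}
\label{table1}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|}\hline
 &$k$&$\delta$&Basis of $\Sol(\delta)$\\ \hline
1.&$0$&$|\delta|=1$&$1$\\ \hline
2.&$1$&$|\delta|=0$, $\delta\neq0$&$\delta_2x_1-\delta_1x_2$\\ \hline
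3.&$1$&$(0,0,0)$&$x_1,\ x_2$\\ \hline
4.&$2$&$(0,\beta,-1-\beta)$, $\beta\in\nc$&$x_1(\beta x_1-x_2)$\\ \hline
5.&$3$&$(0,0,-2)$&$x_1x_2(x_1-x_2)$\\ \hline
6.&$3$&$(-\frac23,-\frac23,-\frac23)$&$(x_1-x_2)(x_2-x_3)(x_3-x_1)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{list}
Table \ref{table1} lists all the non-zero spaces $\Sol(\delta)$.
\end{lemma}

\begin{proof}
Each polynomial of the table vanishes on $\Delta$. In line 6, for instance,
every element of $\Lambda_2$ has two equal coordinates. For $k\leq1$ the list
is clearly complete. Let $k\geq2$ and $0\neq X\in\Sol(\delta)$.

Some $\delta_i$ is non-zero, say $\delta_3$. The $k$ points
$\delta+m\in\Delta$ with $m_3=0$ then span $k$ distinct lines, so up to a
scalar
\begin{equation}\label{product}
X=\prod_{j=0}^{k-1}\bigl(\delta_3x_1-(\delta_1+j)x_3\bigr).
\end{equation}
Thus $\dim\Sol(\delta)=1$, and it remains to find $\delta$.

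Let $k=2$. If no $\delta_i$ is zero, any two of the three points of $\Delta$
share a non-zero coordinate. They then span three distinct lines, which is
impossible. This gives line 4.

Let $k\geq3$. The points of $\Delta$ with $m_3=1$ have
$(x_1,x_3)=(\delta_1+j,\delta_3+1)$, where $0\leq j\leq k-2$. At least one of
them is not the origin, so (\ref{product}) gives $\delta_3\neq-1$. Put
$r=\delta_3/(\delta_3+1)\neq0,1$. By (\ref{product}) again,
\[ r(\delta_1+j)\in\{\delta_1,\delta_1+1,\dots,\delta_1+k-1\}
\qquad(0\leq j\leq k-2). \]
So $r$ is an integer and $|r|(k-2)\leq k-1$. Hence $r=-1$, or else $k=3$ and
$r=\pm2$. We have $\delta_3=r/(1-r)$, and the same argument applies to every
non-zero $\delta_i$.

If $k\geq4$, all $\delta_i$ lie in $\{0,-\frac12\}$, which contradicts
$|\delta|=1-k\leq-3$. If $k=3$, they lie in $\{0,-\frac12,-\frac23,-2\}$ and
their sum is $-2$. This gives lines 5 and 6.
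\end{proof}

Lemmas \ref{locality} and \ref{list} prove the first part of the
classification.

\begin{thm}\label{thmA}
Let $M_1,M_2,M_3\in\cS$. Then $\cG=\Sol(\delta)$. This space has the basis
given by Table \ref{table1} if $\delta$ occurs there up to a permutation, and
it is zero otherwise.
\end{thm}

In \cite[Theorem 2]{IM}, the third coordinate is $\gamma=1-\delta_3$, and a
module of degree $0$ also has degree $1$. Allowing each $0$ to be replaced by
$1$ adds to Table \ref{table1} the point $(1,1,1)$ and the permutations of
$(1,\beta,1-\beta)$. The result is the set $\mathfrak z$ of \cite{IM}, with
its two planes, six lines and five points.

\section{From the germ to the form}

In this section, $T\in\B$ and $X\in\Sol(\delta)$ is the germ of $T$.

\begin{lemma}\label{regular}
We have $T=X$ at every regular point. In particular, $T$ is degenerate if and
only if $X=0$.
\end{lemma}

\begin{proof}
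The function $Z=T-X$ vanishes on a quadrant $Q$. Equation (\ref{std}) at
$x=p-n\ep_i$ gives
\[ (p_i-n\lambda_i)Z(p)=-\sum_{j\neq i}(p_j+n\delta_j)\,Z(p+n\ep_j-n\ep_i), \]
provided that the three points involved are regular. The factor on the left is
non-zero for large $|n|$.

Fix $p_1$, non-zero if $M_1$ is reducible. Take $i=1$ and fix $n\ll0$. For
$\Re p_2\gg0$ both points on the right lie in $Q$, so $Z(p)=0$. In the same
way $Z(p)=0$ for regular $p$ with $p_2$ fixed and $\Re p_1\gg0$. Now let $p$
be any regular point, and take $i=3$ and $n\gg0$. Both terms on the right
vanish by what precedes, so $Z(p)=0$.

The last assertion follows, since the other points of $\Gamma$ lie on three
lines.
\end{proof}

This description of $X$ does not depend on the order of the modules, so we may
permute them freely. We now study $T$ on the line $x_1=0$ when $M_1$ is
reducible. For $\delta_1=0$, set $\beta=\delta_2$ and
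$\gamma=1-\delta_3=\beta+k$. For a function $g$ of one variable, set
\[ (\nabla g)(n,y)=(y+n\beta)\,g(y+n)-(y+n\gamma)\,g(y). \]

\begin{lemma}\label{line}
Let $M_1=E(\phi,\psi)$. Let $Y$ be the set $u_2$, with $0$ removed if $M_2$ or
$M_3$ is reducible. Then $g(y)=T(0,y,-y)$ is a polynomial function on $Y$, and
we have the polynomial identities
\begin{align}
\phi(n)\,X(n,y,-n-y)+(\nabla g)(n,y)&=0,\label{eqphi}\\
\psi(n)\,g(y)&=X(0,y,-y).\label{eqpsi}
\end{align}
\end{lemma}

\begin{proof}
Let $y$ and $w=y+n$ be distinct elements of $Y$. By Lemma \ref{regular},
equation (\ref{inv}) at $(0,y,-w)$ is (\ref{eqphi}). For fixed $w$, it shows
that $((1-\gamma)y+\gamma w)g(y)$ is polynomial on $Y\setminus\{w\}$.
Subtract these expressions for two values $w\neq w'$. Since $\gamma\neq0$, we
find that $g$ is polynomial on $Y\setminus\{w,w'\}$. Using a second pair,
disjoint from the first, we see that $g$ is polynomial on $Y$. Then
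(\ref{eqphi}) holds identically, by Zariski density.

Next fix $y\in Y$ and let $n\gg0$. Compare (\ref{inv}) for $T$ with
(\ref{std}) for $X$, both at $(-n,y,-y)$. Their second and third terms agree
by Lemma \ref{regular}. Their first terms are $-n\psi(n)g(y)$ and
$-nX(0,y,-y)$. This proves (\ref{eqpsi}).
\end{proof}

\begin{lemma}\label{kernel}
Let $\delta_1=0$, and let $g\neq0$ be a polynomial with $\nabla g=0$. Then
either $k=0$ and $g$ is constant, or $\delta=0$ and $g$ is proportional to
$y$.
\end{lemma}

\begin{proof}
The coefficient of $n$ in $\nabla g$ is $yg'-kg$. So $k\in\nn$, and $g$ is
proportional to $y^k$. If $k\geq1$, then $y^k$ divides $(y+n\beta)(y+n)^k$.
This forces $k=1$ and $\beta=0$, that is, $\delta=0$.
\end{proof}

\section{Classification of the degenerate forms}

\begin{thm}\label{thmB}
Let $s$ be the number of reducible modules among $M_1,M_2,M_3\in\cS$.
\begin{enumerate}
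\item[(i)] If $s=0$ or $2$, then $\B^0=0$.
\item[(ii)] Let $s=1$, with $M_1$ reducible. If $\psi_1=0$ and
$M_3\simeq M_2^*$, then $\B^0$ is spanned by
$\Res(m_1)\langle m_2,m_3\rangle$. Otherwise $\B^0=0$.
\item[(iii)] Let $s=3$. Then $\B^0$ consists of the functions $T$ which vanish
at the regular points and satisfy, for $y\neq0$,
\[ T(0,y,-y)=c_1y,\quad T(-y,0,y)=c_2y,\quad T(y,-y,0)=c_3y,\quad T(0)=t, \]
where the scalars $c_1,c_2,c_3,t$ are subject to
\begin{equation}\label{system}
c_i\psi_i=0,\qquad c_i\phi_{i+1}-c_{i+1}\phi_i=t\,\psi_{i+2}
\qquad(i\in\nz/3\nz).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $T\in\B^0$. It vanishes at the regular points, which settles the case
$s=0$. If $M_1$ is reducible, Lemma \ref{line} gives $\nabla g=0$ and
$\psi_1g=0$. The same holds for the other reducible modules.

{\it The case $s=1$.} Here $g$ determines $T$. Suppose that $g\neq0$. Then
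$\psi_1=0$. By Lemma \ref{kernel}, $g$ is unique up to a scalar, and
$\delta_2+\delta_3=1$ or $\delta_2=\delta_3=0$. Both possibilities give
$M_3\simeq M_2^*$, because these modules are irreducible. The converse is
clear.

{\it The case $s=2$.} Let $M_3$ be the irreducible module. Its support is
$\nz$, so $\delta_3\neq0,1$. Hence $\delta\neq0$ and $k\neq0$. By Lemma
\ref{kernel}, $T$ vanishes outside the origin. Equation (\ref{inv}) at
$(0,0,-n)$ then gives $n\lambda_3T(0)=0$.

{\it The case $s=3$.} By Lemma \ref{kernel}, $T$ has the stated shape, and
$c_i\psi_i=0$. We examine (\ref{inv}) for any function with these two
properties. If no coordinate of $x$ is zero, the $i$-th term vanishes unless
$x_i=-n$, and then it is a multiple of $c_i\psi_i(n)=0$. If $x=(0,y,w)$ with
$yw\neq0$, the equation is $-c_1yw+c_1wy=0$. If $x=(0,0,-n)$, it is
\[ n\bigl(c_1\phi_2(n)-c_2\phi_1(n)-t\psi_3(n)\bigr)=0. \]
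Up to a cyclic permutation these are all the cases. So invariance is
equivalent to (\ref{system}).
\end{proof}

For indecomposable modules, the solutions of (\ref{system}) are displayed in
Table \ref{table2}. With (ii), they give the list of \cite[Theorem 1]{IM}.
Line 2 is the product of $\Res$ with the morphism $B_{\xi_2}\to A_{\xi_3}$, and
line 3 consists of the maps called $\eta$ there. In line 4 the solutions with
all $c_i=0$ are the trivial maps. When $\phi_1=\phi_2=\phi_3$, the additional
solution $c_1=c_2=c_3$ gives the map called $\Theta_\xi$.

\begin{table}[ht]
\caption{\textbf{The space $\B^0$ for three reducible indecomposable modules}}
\label{table2}
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|}\hline
 &$M_1,M_2,M_3$&System (\ref{system})&$\dim\B^0$\\ \hline
1.&$B_{\xi_1},B_{\xi_2},B_{\xi_3}$&$c_1=c_2=c_3=t=0$&$0$\\ \hline
2.&$A_{\xi_1},B_{\xi_2},B_{\xi_3}$&$c_2=c_3=t=0$&$1$\\ \hline
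3.&$A_{\xi_1},A_{\xi_2},B_{\xi_3}$&$c_3=0$, $c_1\phi_2-c_2\phi_1=t\psi_3$
&$2$ if $\xi_1=\xi_2=\xi_3$, else $1$\\ \hline
4.&$A_{\xi_1},A_{\xi_2},A_{\xi_3}$&$c_i\phi_j=c_j\phi_i$ for all $i,j$
&$2$ if $\xi_1=\xi_2=\xi_3$, else $1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{The image of the map $\B\to\cG$}\label{sect_lift}

Let $I$ be the set of indices $i$ such that $M_i$ is reducible and $\psi_i$ is
not a non-zero constant. For $i\notin I$ we have
$M_i=\Omega^{\delta_i}_{u_i}$, after rescaling $e_0$ if necessary.

\begin{thm}\label{thmC}
Let $M_1,M_2,M_3\in\cS$. A non-zero $X\in\Sol(\delta)$ is the germ of an
invariant form if and only if both of the following conditions hold:
\begin{enumerate}
\item[(a)] $x_i$ divides $X$ for every $i\in I$;
\item[(b)] if some $M_i$ is logarithmic, then the other two modules are not,
and $\delta$ is a permutation of $(0,0,-1)$ or of $(0,\beta,-\beta)$ with
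$\beta\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
In Steps 1--3, let $X$ be the germ of $T\in\B$.

{\it Step 1: divisibility.} Suppose that $1\in I$. Then $\psi_1$ is zero or
has degree one. The right side of (\ref{eqpsi}) does not depend on $n$, so
both sides vanish. This proves (a).

{\it Step 2: one logarithmic module.} Let $\phi_1=an+b$ with $a\neq0$. Then
$x_1$ divides $X$, so $k\geq1$. The terms of total degree $k+1$ in
(\ref{eqphi}) show that $nX(n,y,-n-y)$ is a scalar multiple of $\nabla(y^k)$.
Take $X$ from Table \ref{table1}, ordering $M_2$ and $M_3$ so that $\beta=0$
if $k=3$. The two polynomials are as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
k&nX(n,y,-n-y)&\nabla(y^k)\\ \hline
1&n^2&\beta n^2\\
2&n^2(\beta n-y)&n^2(\beta n+(1+2\beta)y)\\
3&n^2y(n-y)&n^2y(n+3y)
\end{array}
\]
So either $k=1$ and $\beta\neq0$, or $k=2$ and $\beta(\beta+1)=0$. Hence
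$\delta$ is as in (b).

{\it Step 3: two logarithmic modules.} Suppose that $\phi_i=a_in+b_i$ with
$a_i\neq0$ for $i=1,2$. By Step 2 we have $\delta=(0,0,-1)$, and we may take
$X=x_1x_2$. Here $\nabla y=-ny$ and $\nabla(y^2)=n^2y$. By Lemma
\ref{kernel}, the only solution of (\ref{eqphi}) is $g=b_1y-a_1y^2$. Thus
$T(0,n,-n)=b_1n-a_1n^2$ for $n\neq0$, and likewise $T(n,0,-n)=b_2n-a_2n^2$.
Equation (\ref{inv}) at $(0,0,-n)$ becomes
\[ 2b_1b_2n-2a_1a_2n^3=2n\,T(0). \]
This cannot hold for all $n\neq0$, which completes the proof of (b).

{\it Step 4: construction without logarithmic modules.} Assume (a), and assume
that no $M_i$ is logarithmic. By (\ref{divide}), the polynomial
$X/\prod_{i\in I}x_i$ defines an invariant form on the triple obtained by
replacing $M_i$ with $\Omega^1_0$ for $i\in I$. Its composite with the maps
$d:M_i\to\Omega^1_0$, $i\in I$, has germ $X$.

{\it Step 5: construction with a logarithmic module.} Let $M_1=E(an+b,0)$. For
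any $\beta\in\nc$, define a form $K_\beta$ on
$M_1\times\Omega^\beta_{u_2}\times\Omega^{-\beta}_{u_3}$ by
\[ K_\beta(x)=\beta x_1\quad(x_1\neq0),\qquad K_\beta(0,y,-y)=b\beta-ay. \]
We check (\ref{inv}). For $x_1\neq0$ it is equation (\ref{std}) for
$\beta x_1\in\Sol(0,\beta,-\beta)$; when $x_1=-n$, the first term is zero in
both equations. For $x_1=0$ it reads
\[ (an+b)\beta n+\nabla(b\beta-ay)=0, \]
where $\nabla$ is taken with $\gamma=\beta+1$. This holds because
$\nabla1=-n$ and $\nabla y=\beta n^2$. So $K_\beta$ is invariant. It is the
extended bracket of \cite[Section 4.2]{IM}.

If $\delta=(0,\beta,-\beta)$ with $\beta\neq0$, the germ of $K_\beta$ spans
$\Sol(\delta)$. If $\delta=(0,0,-1)$ and $M_2$ is not logarithmic, the form
$K_1(m_1,dm_2,m_3)$ has germ $x_1x_2$, which spans $\Sol(\delta)$.
\end{proof}

Let $\overline\B=\B/\B^0$. If no $\delta_i$ is zero, Theorem \ref{thmC} gives
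$\overline\B=\cG$. The remaining cases with $\cG\neq0$ are written out in
Table \ref{table3}. They are the six cases which make up Theorems 3.1 and 3.2
of \cite{IM}, and Steps 4 and 5 provide the generators.

\begin{table}[ht]
\caption{\textbf{The space $\overline\B$ when $\delta_1=0$, up to the
$\fS_3$-symmetry}}
\label{table3}
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|}\hline
$\delta$ (all $\delta_i\neq1$)&$\overline\B\neq0$ exactly when&Dimension
&In \cite{IM}\\ \hline
$(0,\beta,1-\beta)$&$M_1\simeq\Omega^0_{u_1}$&$1$&\S9.6\\ \hline
$(0,\beta,-\beta)$, $\beta\neq0$&always&$1$&\S9.5\\ \hline
$(0,\beta,-1-\beta)$, $\beta\neq0,-1$&$M_1$ is not logarithmic&$1$&\S9.4\\ \hline
$(0,0,-1)$&at most one $M_i$ is logarithmic&$1$&\S9.2\\ \hline
$(0,0,-2)$&no $M_i$ is logarithmic&$1$&\S9.3\\ \hline
$(0,0,0)$&no $M_i$ is logarithmic, $\#I\leq1$&$2-\#I$&\S10\\ \hline
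\end{tabular}
\end{center}
\end{table}

\section{Conclusion}

Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} give a basis of $\B$ for every
triple of modules of $\cS$. We end by deducing two further statements of
\cite{IM}.

\begin{cor}
The restricted version of the theorem, stated in Section \ref{sect_0.1},
holds.
\end{cor}

\begin{proof}
The product and the bracket are lines 1 and 2 of Table \ref{table1}, and the
transposes of $d$ and $\rho$ are $\pm d$ and $\pm\rho$. So the family of
classical forms is stable under permutations. It is also stable under the
identifications $\Omega^1_u\simeq\Omega^0_u$, $u\neq0$. By (\ref{divide}),
lines 3--5 come from lines 1 and 2 by composition with $d$, so they are
classical. Line 6 is $G$, up to sign.

Tensor density modules are not logarithmic. By Step 4 above, every invariant
form on them is therefore a degenerate form plus a classical form or a
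multiple of $G$. In the case of $G$ the modules are irreducible, so $\B^0=0$.

It remains to read off the degenerate forms from Theorem \ref{thmB}, with all
$\xi_i=\infty$. In case (ii) and in lines 2 and 3 of Table \ref{table2}, they
are spanned by permutations of $\Res(m_1)\langle m_2,m_3\rangle$ and
$\Res(m_1)\langle dm_2,m_3\rangle$. These are classical, being products with
$\rho(m_1)$. In line 4 we have $\#I=3$, so $\B=\B^0$. Take all $\phi_i=1$.
Then $\B$ is spanned by a trivial map and by the map $\pi$ with all $c_i=-1$
and $t=0$. For $y\neq0$ we have $\pi(e_0,e_y)=-\pi(e_y,e_0)=z^y$, where
$e_y=d(z^y)$, and the other values of $\pi$ on the basis are constants. Thus
$\pi$ is $\Theta_\infty$.
\end{proof}

\begin{cor}
Let $M_1,M_2,M_3$ be indecomposable. Then $\dim\B\leq2$. The spaces $\B^0$ and
$\overline\B$ are both non-zero only for the permutations of
$(\Omega^1_0,\Omega^0_u,\Omega^0_{-u})$.
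\end{cor}

\begin{proof}
Each of the two spaces has dimension at most two. Suppose that both are
non-zero. By Theorem \ref{thmB} we may assume that $M_1=A_\xi$, and we have
$k=0$ or $\delta=0$. Condition (a) excludes $k=0$. The last line of Table
\ref{table3} then gives the stated triple, for which both spaces have
dimension one.
\end{proof}

\begin{thebibliography}{DMS}

\bibitem[BM]{BM} M. Ben Ammar and W. Mtawaa,
{\it $\mathrm{Vect}(\mathbb R)$- and $\mathcal K(1)$-invariant differential
operators on weighted densities via one extra generator}, arXiv:2612.06226.

\bibitem[CS]{CS} A. \v Cap and J. Slov\'ak,
{\it On multilinear operators commuting with Lie derivatives},
Ann. Global Anal. Geom. 13 (1995); arXiv:dg-ga/9409005.

\bibitem[DMS]{DMS} V. Dotsenko, F. Mashurov and B. Sartayev,
{\it Invariant operations on vector fields on the line are Lie polynomials},
arXiv:2611.11900.

\bibitem[G]{G} P. Grozman,
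{\it Invariant bilinear differential operators},
Commun. Math. 30 (2022), no.~3; arXiv:math/0509562. The classification was
announced in 1980.

\bibitem[IM]{IM} K. Iohara and O. Mathieu,
{\it A global version of Grozman's theorem}, arXiv:1204.0695.

\bibitem[IM2]{IM2} K. Iohara and O. Mathieu,
{\it Classification of simple Lie algebras on a lattice}, arXiv:1107.2082.

\bibitem[K]{K} V. Kac,
{\it Vertex algebras for beginners}, 2nd ed., University Lecture Series 10,
Amer. Math. Soc., 1998.

\bibitem[KS]{KS} I. Kaplansky and L. J. Santharoubane,
{\it Harish-Chandra modules over the Virasoro algebra}, in:
Infinite-dimensional groups with applications, MSRI Publ. 4, Springer, 1985,
217--231.

\bibitem[MP]{MP} C. Martin and A. Piard,
{\it Indecomposable modules over the Virasoro Lie algebra and a conjecture of
V. Kac}, Comm. Math. Phys. 137 (1991), 109--132.

\end{thebibliography}

\end{document}
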